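\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mfam}{\mathcal{M}}

\begin{document}

\title[Nodal lines and hot spots on paraboloids]{Closed nodal lines and
interior hot spots on paraboloids: a short proof of a theorem of Freitas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas proved that the disc carries $S^{1}$-invariant metrics of fixed
area and positive curvature for which any prescribed number of invariant
Dirichlet and Neumann eigenvalues are arbitrarily small, while all
non-invariant eigenvalues are arbitrarily large. We show that caps of
paraboloids have this property. For these surfaces both assertions can be
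read off directly from the Rayleigh quotient, with no reduction to
Sturm--Liouville problems and no change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Rauch's hot spots conjecture predicts that the extrema of a second Neumann
eigenfunction of the Laplacian lie on the boundary -- see~\cite{babu}.
Payne's conjecture~\cite{payn} predicts that a second Dirichlet
eigenfunction has no closed nodal line. Both fail for planar domains with
holes, by the examples of Burdzy and Werner~\cite{buwe} and of M.~and
T.~Hoffmann-Ostenhof and Nadirashvili~\cite{hhn}, respectively.

For simply connected planar domains, recent preprints give proofs of the
first conjecture when the boundary is smooth~\cite{open}, and of the second
in general~\cite{clz}. Deng, Jiang and Yang~\cite{djy} obtain the hot spots
property for simply connected domains in surfaces of nonpositive curvature.

In positive curvature both statements are false, even for discs. This is
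due to Freitas~\cite{frei}, who deduced it from a stronger theorem: along a
suitable family of rotationally symmetric metrics of fixed area, each
invariant eigenvalue tends to zero, while the non-invariant spectrum tends
to infinity. His is the only proof of this theorem that we know of.

The purpose of this note is to give a simpler one. The surfaces we use are
the graphs of $t(x^{2}+y^{2})/2$ over the unit disc, rescaled to have area
$\pi$. They are real analytic and come with an explicit embedding in
$\R^{3}$.

\section{Main result}

We prove Theorem~1 of~\cite{frei} in the following quantitative form.

\begin{theorem}\label{t1}
There is a family $\mfam=\{g_{t}:t>0\}$ of smooth $S^{1}$-invariant metrics
on the closed unit disc, with positive curvature and area $\pi$, such that
for both Dirichlet and Neumann boundary conditions
\begin{itemize}
\item[(i)] all non-invariant eigenvalues of $g_{t}$ are larger than
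$\max\{1,2t/3\}$;
\item[(ii)] for every $m\geq1$, the first $m$ invariant eigenvalues of
$g_{t}$ are smaller than $24\pi^{2}m^{2}/t$.
\end{itemize}
In particular, the non-invariant spectrum is bounded below by $1$ on all of
$\mfam$. Given $m$ and $\eps>0$, on the subfamily $\mfam_{\eps}$ defined by
the open interval $t>24\pi^{2}m^{2}/\eps$ the first $m$ invariant
eigenvalues are smaller than $\eps$, and the non-invariant ones are larger
than $16\pi^{2}m^{2}/\eps$.
\end{theorem}

As in~\cite{frei}, the counterexamples to the two conjectures follow.

\begin{corollary}\label{c2}
Let $m\geq2$ and $t>6\pi m$. For either boundary condition, the first $m$
eigenvalues of $g_{t}$ are simple. For $j\leq m$, the $j$th eigenfunction
is invariant, and its interior zero set consists of $j-1$ concentric
circles, so that it has $j$ nodal domains. With a suitable choice of sign,
the second Neumann eigenfunction decreases strictly along radii, and thus
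attains its maximum only at the origin.
\end{corollary}

The proof in~\cite{frei} starts from conformal metrics with density
proportional to $1/(r^{2}+\delta)$. Separation of variables leads to a
sequence of singular Sturm--Liouville problems in weighted spaces. The
weights are removed from the orthogonality conditions by passing to an area
coordinate, related to the one used by Abreu and Freitas~\cite{abfr}. This
substitution is inverted explicitly, and the resulting quotients are
compared with ones having constant coefficients.

From that proof we keep the splitting of the spectrum, and the idea of
bounding the non-invariant part by the angular energy alone. The steps just
listed become unnecessary once the disc is stretched radially instead of
conformally. The stretching factor $w$ of a paraboloid and its mean value
$c$ satisfy $w\geq cr$. Because of this, the Rayleigh quotient of
\emph{every fixed} smooth radial function tends to zero, and a single test
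space serves for all the metrics and both boundary conditions.

Stretching is of course a familiar way of separating symmetry classes. Long
cylinders are mentioned in~\cite{frei}, Hillairet and Judge~\cite{hiju}
apply the idea to ellipses, and Hatcher~\cite{hatc} orders the modes of a
warped product by rescaling its fibre. Eigenfunctions of elongated
ellipsoids are considered in~\cite{esko}.

\section{Paraboloids}

Let $D$ be the closed unit disc, with polar coordinates $(r,\theta)$, and
let $t>0$. The graph of $t(x^{2}+y^{2})/2$ over $D$ is smooth, and it has
positive curvature since the Hessian of this function is positive definite.
Its metric is $w^{2}dr^{2}+r^{2}d\theta^{2}$, where
$w(r)=\sqrt{1+t^{2}r^{2}}$. We set
\[
g_{t}=\frac{1}{c}\left(w^{2}dr^{2}+r^{2}d\theta^{2}\right),
\qquad c=2\int_{0}^{1}wr\,dr.
\]
Then $g_{t}$ is smooth, $S^{1}$-invariant and positively curved. Its area
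element is $dA=c^{-1}wr\,dr\,d\theta$, so its area is $\pi$.

The number $c$ is the Euclidean mean value of $w$ on $D$. For $r>0$ we have
$w>\max\{1,tr\}$. We also have $w(r)\geq rw(1)$ because $r\leq1$, and
$w(1)\geq c$ because $w$ is increasing. Hence
\begin{equation}\label{wc}
c>\max\{1,2t/3\}\qquad\text{and}\qquad w(r)\geq cr.
\end{equation}

The Rayleigh quotient $\int|\nabla u|^{2}dA\big/\int u^{2}dA$ of $g_{t}$ is
\begin{equation}\label{ray}
R(u)=c\,\frac{\displaystyle\int_{D}
\left(\frac{u_{r}^{2}}{w^{2}}+\frac{u_{\theta}^{2}}{r^{2}}\right)
wr\,dr\,d\theta}{\displaystyle\int_{D}u^{2}\,wr\,dr\,d\theta}.
\end{equation}
A Dirichlet or Neumann eigenfunction $u$ is smooth on $D$, and its
eigenvalue is $R(u)$. Averaging over rotations commutes with the Laplacian
and preserves either boundary condition. Each eigenspace therefore splits
into radial functions and functions with mean zero on every circle
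$r=\mathrm{const}$. The corresponding eigenvalues are called
\emph{invariant} and \emph{non-invariant}, respectively.

We shall use the min--max principle~\cite[Chapter~I]{chav}, applied to the
radial part. It says that the $m$th invariant eigenvalue is the minimum of
$\max_{V\setminus\{0\}}R$ over all $m$-dimensional spaces $V$ of radial
functions, taken in $H^{1}_{0}$ for the Dirichlet problem and in $H^{1}$
for the Neumann problem.

\section{Proof of Theorem 1}

Let $u$ be an eigenfunction with mean zero on every circle. Wirtinger's
inequality
$\int_{0}^{2\pi}u_{\theta}^{2}\,d\theta\geq\int_{0}^{2\pi}u^{2}\,d\theta$
and the bound $r\leq1$ show that $R(u)\geq c$ in~\eqref{ray}.
By~\eqref{wc}, this proves~(i).

If instead $u=u(r)$ is any nonzero Lipschitz function, we use $w\geq cr$ in
both the numerator and the denominator to obtain
\[
R(u)=c\,\frac{\int_{0}^{1}(u')^{2}\,(r/w)\,dr}{\int_{0}^{1}u^{2}\,wr\,dr}
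\leq\frac{1}{c}\cdot
\frac{\int_{0}^{1}(u')^{2}\,dr}{\int_{0}^{1}u^{2}r^{2}\,dr}.
\]
The last quotient does not depend on $t$, and it remains only to bound it
on one $m$-dimensional space $V\subset H^{1}_{0}\subset H^{1}$. Take the
span of the functions $\sin(2\pi jr)$, $j=1,\ldots,m$, on $[1/2,1]$,
extended by zero to $[0,1/2]$. These functions are orthogonal in
$L^{2}(0,1)$, as are their derivatives, so for $u\in V$
\[
\int_{0}^{1}(u')^{2}\,dr\leq4\pi^{2}m^{2}\int_{1/2}^{1}u^{2}\,dr
\leq16\pi^{2}m^{2}\int_{0}^{1}u^{2}r^{2}\,dr.
\]
Thus $R\leq16\pi^{2}m^{2}/c<24\pi^{2}m^{2}/t$ on $V\setminus\{0\}$, and the
min--max principle gives~(ii) for both boundary conditions. This proves the
theorem.\qed

\medskip

The corollary follows by classical Sturm theory, as in~\cite{frei}. We
include the details for completeness.

\begin{proof}[Proof of Corollary~\ref{c2}]
For $t>6\pi m$ we have $24\pi^{2}m^{2}/t<2t/3$. The first $m$ invariant
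eigenvalues $\gamma_{1},\ldots,\gamma_{m}$ therefore lie strictly below the
non-invariant spectrum. Their eigenfunctions $u_{j}$ satisfy
\begin{equation}\label{ode}
\left(\frac{ru_{j}'}{w}\right)'=-\frac{\gamma_{j}}{c}\,wr\,u_{j}.
\end{equation}
This equation is regular on $(0,1]$. Hence the zeros of $u_{j}$ there are
simple, and the boundary condition at $r=1$ determines $u_{j}$ up to a
factor. In particular, $\gamma_{j}$ is simple.

By Courant's theorem~\cite[Chapter~I]{chav}, a $j$th eigenfunction has at
most $j$ nodal domains, so $u_{j}$ has at most $j-1$ zeros in $(0,1)$.
Choose its sign so that $u_{j}>0$ for small $r>0$. Integrating~\eqref{ode}
from $0$ gives $u_{j}'\leq0$ there, and so $u_{j}(0)>0$.

For $j<m$, the function $u_{j+1}$ changes sign in every nodal domain
$\Omega$ of $u_{j}$. Otherwise we could take both functions to be
nonnegative on $\Omega$, and Green's formula would give
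\[
0<(\gamma_{j+1}-\gamma_{j})\int_{\Omega}u_{j}u_{j+1}\,dA
=\int_{\partial\Omega}\left(u_{j+1}\partial_{\nu}u_{j}
-u_{j}\partial_{\nu}u_{j+1}\right)ds\leq0.
\]
The last inequality holds because the integrand vanishes on $\partial D$,
while $u_{j}=0$ and $\partial_{\nu}u_{j}\leq0$ on the rest of
$\partial\Omega$. By induction, $u_{j}$ has exactly $j-1$ zeros in $(0,1)$.

In the Neumann case, $ru_{2}'/w$ vanishes at $r=0$ and at $r=1$.
By~\eqref{ode}, it decreases strictly up to the zero of $u_{2}$ and
increases strictly afterwards. Hence $u_{2}'<0$ on $(0,1)$.
\end{proof}

\begin{rem}
The space $V$ was chosen for simplicity. The paraboloids also satisfy the
sharper estimates which appear in the course of the proof in~\cite{frei},
with $1/c$ in place of the parameter $\alpha$ used there. The lower bound
$R\geq c$ has already been shown. For the upper bounds, take Freitas's area
coordinate $z=2c^{-1}\int_{0}^{r}w(s)s\,ds\in[0,1]$, for which
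$dA=\frac12\,dz\,d\theta$ and $|\nabla z|^{2}=4r^{2}/c\leq4/c$. The test
functions $\cos((j-\frac12)\pi z)$, $1\leq j\leq m$, bound the $m$th
invariant Dirichlet eigenvalue by $(2m-1)^{2}\pi^{2}/c$. The functions
$\cos((j-1)\pi z)$ bound the Neumann one by $4(m-1)^{2}\pi^{2}/c$.
\end{rem}

\end{document}
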